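\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\mult}{{\rm mult}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Alb}{{\rm Alb}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Sectional genus and irregularity of polarized manifolds}
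\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujita conjectured that the sectional genus of a polarized manifold $(X,L)$ is at least the irregularity of $X$. We prove this in every dimension $n$ for all but finitely many values of the degree, namely whenever $L^n\geq 8n^3$. In this range equality holds exactly for scrolls over curves. For surfaces we prove the conjecture for every nef and big divisor with $L^2\geq 2$. Nothing is assumed about the sections of $L$ or the Kodaira dimension of $X$. The proofs apply the Riemann-Roch theorem to a family of topologically trivial twists of $L$ parametrized by $X$ itself, and compare the result with the jets of this family along the diagonal. The conjecture remains open in the small degrees that are excluded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A {\it polarized manifold} is a pair $(X,L)$, with $X$ a connected smooth complex projective variety and $L$ an ample divisor. If $L$ is only nef and big, the pair is called {\it quasi-polarized}. The classification of such pairs is organized by a few numerical invariants, see \cite{BS,F2}. With $n=\dim X$, these include the {\it degree} $L^n$ and the {\it sectional genus} $g(L)$, which is the integer defined by
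\begin{equation}\label{genus}
2g(L)-2=(K_X+(n-1)L)\cdot L^{n-1}.
\end{equation}
We write $q(X)=h^0(X,\Omega^1_X)$ for the {\it irregularity} of $X$.

If $L$ is ample and base point free, then $g(L)$ is the genus of the curve cut out by $n-1$ general members of $|L|$. Holomorphic one-forms restrict injectively to this curve by the Lefschetz theorem, so $g(L)\geq q(X)$. An arbitrary ample divisor need not have any sections, and then no such curve is available. Fujita predicted that the inequality holds nevertheless (see \cite[(13.7)]{F2} and \cite[Question 7.2.11]{BS}).

\begin{conj}[Fujita]\label{conj}
Every polarized manifold satisfies $g(L)\geq q(X)$.
\end{conj}

The weaker inequality $g(L)\geq 0$ is due to Fujita \cite{F1} and Ionescu \cite{Io}. Most of the known cases of Conjecture \ref{conj} were obtained by Fukuma. They include surfaces with $\kappa(X)\leq 1$ or $h^0(L)\geq 1$ \cite{Fk1}, threefolds with $h^0(L)\geq 2$ \cite{Fk3}, and manifolds with $\kappa(X)\in\{0,1\}$ and $L^n\geq 2$ \cite{Fk2}. These results rely on sections of $L$ or on a special structure of $X$. To our knowledge, no lower bound on the degree was known to imply the conjecture, even for surfaces of general type.

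In this paper we give such a bound in every dimension.

\vspace{1.5mm}

\noindent{\bf Fujita's inequality in large degree.}\\
Recall that $(X,L)$ is a {\it scroll} over a manifold $Y$ if $X=\bP(\cE)$ for a vector bundle $\cE$ on $Y$, with $L$ the tautological class. For a scroll over a curve, both $g(L)$ and $q(X)$ equal the genus of the curve. Our main result is the following (see Section \ref{large}).

\begin{thm}\label{main}
Let $(X,L)$ be a polarized manifold of dimension $n\geq 2$ with $L^n\geq 8n^3$. Then
$$g(L)\geq q(X),$$
with equality if and only if $(X,L)$ is a scroll over a curve.
\end{thm}

\noindent{\bf Fujita's inequality for surfaces.}\\
In dimension two only one value of the degree has to be excluded, and ampleness can be weakened (see Section \ref{surf}).

\begin{thm}\label{main2}
Let $(X,L)$ be a quasi-polarized surface with $L^2\geq 2$. Then $g(L)\geq q(X)$.
\end{thm}

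\begin{example}
On a product of two curves, the sum $L$ of a fiber of each projection has $L^2=2$ and $g(L)=q(X)$. So Theorem \ref{main2} is sharp for every value of the irregularity. On the $n$-th symmetric product of a curve $C$, the divisors through a fixed point of $C$ form an ample divisor $L$ with $L^n=1$ and $g(L)=g(C)=q(X)$. If $n\geq 2$ and $g(C)\geq 2$, this is not a scroll over a curve. So the equality statement of Theorem \ref{main} needs some bound on the degree.
\end{example}

\noindent{\bf Bounding the irregularity via Riemann-Roch.}\\
Both theorems come from two inequalities which relate $q(X)$ to the behavior of $L$ at a very general point of $X$. Let $\eps(L)$ be the Seshadri constant of $L$ at such a point, and let $\tau(L)$ be the supremum of the multiplicities at this point of effective $\bQ$-divisors numerically equivalent to $L$. We prove the following in Section \ref{RR}.

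\begin{thm}\label{ineq}
Let $(X,L)$ be a quasi-polarized manifold of dimension $n\geq 2$. Put $d=L^n$ and $q=q(X)$.

\noindent $(a)$ If $t\geq 0$ is rational and $K_X+tL$ is pseudo-effective, then
\begin{equation}\label{ia}
\tau(L)\,(K_X+tL)\cdot L^{n-1}\geq d\left(\frac qn-1\right).
\end{equation}
\noindent $(b)$ If $0<t\leq\eps(L)$, then
\begin{equation}\label{ib}
K_X\cdot L^{n-1}\geq \frac{n+1}{n}\,t^{n-1}q-\frac{(n+1)d}{t}.
\end{equation}
\end{thm}

The idea is as follows. The intersection form on $H^1(X,\bQ)$ defined by $L$ determines a divisor class $P$ on $X\times X$. Twisting $L$ by $-sP$ gives a family of polarizations of $X$, parametrized by $X$. The twist lowers the total degree of the family by a multiple of $s^2q$, but it lowers the degree along the diagonal by a multiple of $sq$. Only the positivity of $\Omega^1_X$, the conormal bundle of the diagonal, can make up for the difference.

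Several parts of this argument have well-known precedents. Divisors of the same shape on the square of a curve were used by Vojta \cite{Vo}. Computing the degree of a direct image by Riemann-Roch and bounding it through a filtration goes back to Xiao \cite{Xi} and Cornalba-Harris \cite{CH}, and the filtration by order of vanishing is the one in Bost's slope method \cite{Bo}. To pass from \eqref{ia} to Theorem \ref{main}, we use the differentiation argument of Ein-K\"uchle-Lazarsfeld \cite{EKL} (see also \cite{Na,AI}). It shows that if $\tau(L)$ is large, then $L$ dominates a large multiple of a moving hypersurface. We then apply \eqref{ia} to that hypersurface.

We do not prove Conjecture \ref{conj} in full. Our results leave open the case of surfaces with $L^2=1$ (see Remark \ref{one}), and the case $L^n<8n^3$ for $n\geq 3$.

\section{Preliminaries}

We work over the complex numbers, and we refer to \cite{La} for the standard facts on positivity. A point is {\it very general} if it avoids a suitable countable union of proper closed subsets. A {\it fibration} is a surjective morphism with connected fibers.

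\subsection{Local invariants of a divisor}\label{local}
Let $L$ be a nef and big $\bQ$-divisor on a projective manifold $X$, and let $\pi$ be the blow-up of a point $x$, with exceptional divisor $E$. Set
\begin{align*}
\eps(L;x)&=\max\{t\geq 0 \mid \pi^*L-tE \text{ is nef}\},\\
\tau(L;x)&=\max\{t\geq 0 \mid \pi^*L-tE \text{ is pseudo-effective}\}.
\end{align*}
Then $\eps(L;x)$ is the infimum of $(L\cdot C)/\mult_xC$ over the irreducible curves $C$ through $x$. The number $\tau(L;x)$ is the supremum of $\mult_xD$ over effective $\bQ$-divisors $D\equiv L$. One gets the same supremum from the divisors $D\sim_\bQ L$, because $\pi^*L-tE$ is big for $0\leq t<\tau(L;x)$. By semicontinuity, both invariants are constant for very general $x$. These constant values are $\eps(L)$ and $\tau(L)$.

On surfaces we need the following estimate. It is the refinement by Xu \cite[Lemma 1]{Xu} of an inequality of Ein-Lazarsfeld \cite{EL}; see also \cite[Theorem A]{KSS}.

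\begin{lem}\label{xu}
Let $x$ be a very general point of a smooth projective surface, and let $C$ be an irreducible curve with $m=\mult_xC\geq 1$. Then $C$ moves in a family of curves covering the surface. If $m\geq 2$, then $C^2\geq m(m-1)+1$.
\end{lem}

\subsection{Two positivity results}
For $L$ ample, the {\it slope} of a nonzero torsion-free sheaf $\cG$ is $c_1(\cG)\cdot L^{n-1}/\rk\,\cG$. The largest slope of a nonzero subsheaf of $\cG$ is denoted by $\mu_{\max}(\cG)$.

\begin{lem}\label{cp}
Let $L$ be ample, and let $t\geq 0$ be a rational number such that $K_X+tL$ is pseudo-effective. Then $\mu_{\max}(\Omega^1_X)\leq (K_X+tL)\cdot L^{n-1}$.
\end{lem}

\begin{proof}
Choose $D\sim_\bQ tL$ with smooth support and coefficients in $[0,1)$, and let $\pi$ be a Kawamata cover adapted to $(X,D)$. The orbifold cotangent bundle of $(X,D)$ is a vector bundle on this cover. It contains $\pi^*\Omega^1_X$ and has first Chern class $\pi^*(K_X+D)$. Since $K_X+D$ is pseudo-effective, a theorem of Campana-P\u{a}un \cite[Theorem 1.3]{CP} says that its torsion-free quotients have non-negative degree on $\pi^*L^{n-1}$. For a subsheaf $\cG\subseteq\Omega^1_X$, apply this to the quotient by the saturation of $\pi^*\cG$. We get $c_1(\cG)\cdot L^{n-1}\leq (K_X+tL)\cdot L^{n-1}$. The right-hand side is non-negative, so it also bounds the slope of $\cG$.
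\end{proof}

The next lemma is a standard consequence of weak positivity (compare with \cite{Fk2}).

\begin{lem}\label{rel}
Let $f:X\to C$ be a fibration onto a smooth curve, and let $H$ be an ample $\bQ$-divisor with $K_X+H$ nef. Then $K_{X/C}+H$ is nef.
\end{lem}

\begin{proof}
For rational $\eta>0$, choose $D\sim_\bQ(1+\eta)H$ with $(X,D)$ klt. For sufficiently divisible $m$, the bundle $f_*\cO_X(m(K_{X/C}+D))$ is weakly positive by \cite[Theorem 1.1]{Fj}, and on a curve this means nef. As $K_X+D$ is ample, the pull-back of this bundle surjects onto $\cO_X(m(K_{X/C}+D))$ for large $m$. So $K_{X/C}+(1+\eta)H$ is nef. Now let $\eta\to 0$.
\end{proof}

\subsection{Adjunction theory}
We use the following part of the classification due to Fujita, Ionescu and Sommese; see \cite{F1,Io} and \cite[Sections 7.2 and 7.3]{BS}.

\begin{thm}\label{adj}
Let $(X,L)$ be a polarized manifold of dimension $n\geq 2$.

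\noindent $(a)$ If $K_X+(n-1)L$ is not nef, then $L^n\leq 4$ or $(X,L)$ is a scroll over a curve.

\noindent $(b)$ If $K_X+(n-1)L$ is nef and $K_X+(n-2)L$ is not pseudo-effective, then one of the following holds:
\begin{enumerate}
\item[(i)] $q(X)=0$;
\item[(ii)] $X$ has a fibration onto a curve of genus $q(X)$;
\item[(iii)] $n\geq 3$ and $(X,L)$ is a scroll over a smooth surface.
\end{enumerate}
\end{thm}

For $n=2$, part $(b)$ follows from the fact that $X$ is birationally ruled. For $n\geq 3$, the classification gives a del Pezzo manifold, a quadric fibration over a curve, a scroll over a smooth surface, or a first reduction $(X_1,L_1)$. In the last case $K_X+(n-2)L$ is the pull-back of $K_{X_1}+(n-2)L_1$ plus an effective divisor, so $K_{X_1}+(n-2)L_1$ is not nef. Then $X_1$ is $\bP^4$, $\bP^3$, a quadric threefold, or a fibration over a curve with general fiber $\bP^2$. All these cases fall under (i)--(iii).

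\section{Bounding the irregularity via Riemann-Roch}\label{RR}

In this section we prove Theorem \ref{ineq}. We first reduce to the ample case, then construct the twisted family, and finally estimate its degree in two ways.

\subsection{Reduction to a very ample divisor}
The inequalities \eqref{ia} and \eqref{ib} make sense for $\bQ$-divisors. Fix an ample divisor $H$ and a rational $c>0$ such that $cL-H$ is big. For rational $\eta>0$ the divisor $L_\eta=L+\eta H$ is ample, and
$$\eps(L_\eta)\geq\eps(L),\qquad \tau(L_\eta)\leq(1+c\eta)\,\tau(L).$$
Also, $K_X+tL_\eta$ is pseudo-effective whenever $K_X+tL$ is. So the theorem for all $L_\eta$ implies the theorem for $L$, and we may assume that $L$ is ample.

Both inequalities are unchanged if $L$ is replaced by a positive multiple and $t$ is rescaled accordingly. We may therefore take $L$ very ample and as divisible as we wish. Let $B\subset X$ be the smooth curve cut out by $n-1$ very general members of $|L|$. It has class $L^{n-1}$, and all but countably many of its points are very general in $X$. By the Mehta-Ramanathan theorem \cite{MR}, we may assume that the Harder-Narasimhan filtration of $\Omega^1_X$ restricts to that of $\Omega^1_X|_B$. In particular,
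\begin{equation}\label{mr}
\mu_{\max}(\Omega^1_X|_B)=\mu_{\max}(\Omega^1_X).
\end{equation}

\subsection{The twisted family}
By the hard Lefschetz theorem, the alternating form
$$Q(u,v)=\int_X u\cup v\cup L^{n-1}$$
on $H^1(X,\bQ)$ is non-degenerate. Choose a symplectic basis $u_1,v_1,\dots,u_q,v_q$, with $Q(u_j,v_j)=1$, and put
$$P=\sum_{j=1}^q\,(u_j\otimes v_j-v_j\otimes u_j)\in H^1(X,\bQ)\otimes H^1(X,\bQ)\subset H^2(X\times X,\bQ).$$
This is the tensor dual to $Q$. Both $H^{1,0}$ and $H^{0,1}$ are isotropic for $Q$, so $P$ has Hodge type $(1,1)$. It is therefore the class of a $\bQ$-divisor.

We restrict $P$ to $B\times X$. Let $p_1,p_2$ be the two projections of $B\times X$, and let $\Gamma\cong B$ be the graph of the inclusion $B\subset X$. The conormal bundle of $\Gamma$ is $\Omega^1_X|_B$. We have $\int_Bu\cup v=Q(u,v)$, and $(u\otimes v)\cup(u'\otimes v')=-(u\cup u')\otimes(v\cup v')$ for classes of degree one. Hence, on $B\times X$,
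\begin{equation}\label{P}
P\cdot\Gamma=2q,\qquad P^2\cdot p_2^*L^{n-1}=-2q,\qquad P\cdot p_2^*L^n=0,\qquad P^3=0.
\end{equation}
Moreover, $P$ restricts to zero on every $\{x\}\times X$ and on every $B\times\{y\}$.

Fix $s\in\bQ$, and let $\cL$ be a $\bQ$-line bundle on $B\times X$ with class $p_2^*L-sP$. It is numerically equivalent to $L$ on the fibers of $p_1$, so it is $p_1$-ample. By \eqref{P},
\begin{equation}\label{num}
\cL\cdot\Gamma=d-2sq,\qquad \cL\cdot(B\times\{y\})=0,\qquad \cL^{n+1}=-n(n+1)s^2q.
\end{equation}
From now on $m$ is large and sufficiently divisible. Then $\cL^m$ has no higher cohomology on the fibers of $p_1$, so $\cE_m=p_{1*}\cL^m$ is a vector bundle on $B$ whose formation commutes with base change. Since $\chi(B,\cE_m)=\chi(B\times X,\cL^m)$, the Riemann-Roch theorem gives
\begin{equation}\label{rr}
\rk\,\cE_m=d\,\frac{m^n}{n!}+O(m^{n-1}),\qquad
\deg\cE_m=-ns^2q\,\frac{m^{n+1}}{n!}+O(m^n).
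\end{equation}

\subsection{Jets along the diagonal}
Let $\cI$ be the ideal sheaf of $\Gamma$. Then
\begin{equation}\label{gr}
\cL^m\otimes\cI^j/\cI^{j+1}\cong \Sym^j(\Omega^1_X|_B)\otimes\cL^m|_\Gamma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ineq}$(a)$]
Put $M=(K_X+tL)\cdot L^{n-1}\geq 0$. Filter $\cE_m$ by the subsheaves $\cE_m^j=p_{1*}(\cL^m\otimes\cI^j)$. A nonzero local section of $\cE^j_m$ gives, for very general $x\in B$, an effective divisor numerically equivalent to $mL$ with multiplicity at least $j$ at $x$. Hence $\cE_m^j=0$ for $j>m\tau(L)$.

The quotient $\cE_m^j/\cE_m^{j+1}$ embeds in the bundle \eqref{gr}. For a vector bundle $\cG$ on a curve in characteristic zero, one has $\mu_{\max}(\Sym^j\cG)=j\mu_{\max}(\cG)$. So by Lemma \ref{cp}, \eqref{mr} and \eqref{num}, every nonzero quotient $\cE_m^j/\cE_m^{j+1}$ has slope at most
$$jM+m(d-2sq)\leq m\big(\tau(L)M+d-2sq\big).$$
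The same bound then holds for the slope of $\cE_m$. Dividing by $m$ and using \eqref{rr}, we get in the limit
$$-\frac{ns^2q}{d}\leq\tau(L)M+d-2sq.$$
For $s=d/n$ this is \eqref{ia}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}$(b)$]
By continuity we may assume that $t$ is rational and $t<\eps(L)$. Consider the bundle of jets $\cJ_m=p_{1*}(\cL^m\otimes\cO/\cI^{mt})$ and the restriction map
$$\rho:\cE_m\to\cJ_m.$$
Fix a very general $x\in B$. On the blow-up of $X$ at $x$ the class $\pi^*L-tE$ is ample. By Serre vanishing, $\rho$ is surjective at $x$ for large $m$. So the image of $\rho$ has full rank, and its degree is at most $\deg\cJ_m$.

The kernel of $\rho$ has degree at most zero. Indeed, evaluation at sufficiently many general points $y_i\in X$ embeds $\cE_m$ in $\bigoplus_i\cL^m|_{B\times\{y_i\}}$. By \eqref{num} this is a sum of line bundles of degree zero, so it is semistable of degree zero.

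It follows that $\deg\cE_m\leq\deg\cJ_m$. Write $\kappa=K_X\cdot L^{n-1}$. By \eqref{gr},
\begin{align*}
\deg\cJ_m&=\sum_{j=0}^{mt-1}\binom{j+n-1}{n-1}\left(\frac{j\kappa}{n}+m(d-2sq)\right)\\
&=\left(\frac{t^{n+1}\kappa}{n+1}+t^n(d-2sq)\right)\frac{m^{n+1}}{n!}+O(m^n).
\end{align*}
Comparing with \eqref{rr}, we obtain
$$-ns^2q\leq\frac{t^{n+1}\kappa}{n+1}+t^n(d-2sq).$$
For $s=t^n/n$ this is \eqref{ib}.
\end{proof}

\section{Multiplicities at a very general point}

Inequality \eqref{ia} is strong when $\tau(L)$ is small compared to the degree. In this section we show that a large value of $\tau(L)$ is always caused by a family of hypersurfaces. The method is that of \cite{EKL}, as developed in \cite{Na,AI}. We include the proofs in order to have explicit constants.

Throughout, $(X,L)$ is a quasi-polarized manifold of dimension $n\geq 2$ and degree $d$, and
$$\beta_n(d)=\sum_{c=2}^n d^{1/c}.$$

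\subsection{Base loci}
Fix $k\geq 1$. Let $V_j(x)\subseteq H^0(X,kL)$ be the space of sections vanishing to order at least $j$ at $x$. Over a dense Zariski open set $U\subseteq X$, these spaces form subbundles $V_j$ of the trivial bundle with fiber $H^0(X,kL)$. Put
$$\cB_j=\{(x,y)\in U\times X \mid \sigma(y)=0\text{ for all }\sigma\in V_j(x)\}.$$
These closed sets increase with $j$. For $j\geq 1$ they contain the diagonal $\Delta\subset U\times X$.

\begin{lem}\label{diff}
Let $\cZ$ be an irreducible closed set with $\Delta\subseteq\cZ\subseteq\cB_j$. For $x\in U$ and $l\geq 0$, every $\sigma\in V_{j+l}(x)$ vanishes to order at least $l+1$ at each point of the fiber $\cZ_x$.
\end{lem}

\begin{proof}
Extend $\sigma$ to a holomorphic section of $V_{j+l}$ over a coordinate ball $U'\ni x$. We view the extension as a section $\tilde\sigma$ of the pull-back of $\cO_X(kL)$ to $U'\times X$. It vanishes to order at least $j+l$ along $\Delta$. So its derivatives of order at most $l$ in the coordinates of $U'$ are sections of $V_j$, and they vanish on $\cZ$.

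Since $\cZ$ contains $\Delta$, it dominates the second factor $X$. At a general point of $\cZ$, the tangent space of $\cZ$ therefore has a complement spanned by coordinate directions of $U'$. Hence $\tilde\sigma$ vanishes to order at least $l+1$ at such a point. By semicontinuity this holds at every point of $\cZ\cap(U'\times X)$. Now restrict to $\{x\}\times X$.
\end{proof}

\begin{lem}\label{bez}
Let $Z$ be an irreducible component, of codimension $c\geq 1$, of the base locus of a linear subsystem of $|kL|$. If all members have multiplicity at least $l\geq 1$ along $Z$, then $l^c\,(L^{n-c}\cdot Z)\leq k^cd$.
\end{lem}

\begin{proof}
We construct effective cycles $W_i$ of codimension $i=0,\dots,c$, all of whose components contain $Z$, such that $\mult_ZW_i\geq l^i$ and $L^{n-i}\cdot W_i\leq k^id$. Start with $W_0=X$. For $i<c$ no component of $W_i$ lies in the base locus, so a general member meets $W_i$ properly. Let $W_{i+1}$ be the part of the intersection whose components contain $Z$. The multiplicity bound follows from \cite[Corollary 12.4]{Fu}. The degree bound holds because $L$ is nef. Finally, $W_c$ is a multiple of $Z$.
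\end{proof}

\subsection{Moving hypersurfaces}

\begin{prop}\label{hyp}
Let $w$ be a real number with $0<w<\tau(L)-\beta_n(d)$. Then there are a projective manifold $X'$, a generically finite surjective morphism $e:X'\to X$, and a fibration of $X'$ onto a curve, with the following property. The general fiber $F'$ maps birationally onto a prime divisor $F\subset X$, and $L-wF$ is pseudo-effective.
\end{prop}

\begin{proof}
Choose a rational $\tau'$ with $w+\beta_n(d)<\tau'<\tau(L)$. Take $k$ such that $kw\geq 1$, the number $k\tau'$ is an integer, and $V_{k\tau'}\neq 0$. Define
$$l_c=\lfloor kd^{1/c}\rfloor,\qquad j_{n+1}=1,\qquad j_c=j_{c+1}+l_c\quad(c=n,\dots,2).$$
Then $j_2\leq 1+k\beta_n(d)\leq k\tau'$.

We claim that, for $c=n+1,\dots,2$, the set $\cB_{j_c}$ has an irreducible component of codimension at most $c-1$ which contains $\Delta$. This is clear for $c=n+1$. Suppose that it holds for $c+1$, with component $\cZ$, and that it fails for $c$. Then $\cZ$ has codimension exactly $c$, and it is also a component of $\cB_{j_c}$. For general $x\in U$, let $Z$ be a component of $\cZ_x$ through $x$. It has codimension $c$, and it is a component of the base locus of $V_{j_c}(x)$. By Lemma \ref{diff}, all sections in $V_{j_c}(x)$ vanish along $Z$ to order at least $l_c+1>kd^{1/c}$. Since $Z$ passes through a general point, $L|_Z$ is nef and big, so $L^{n-c}\cdot Z\geq 1$. This contradicts Lemma \ref{bez}, and the claim follows.

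As $V_{j_2}\neq 0$, the claim for $c=2$ gives a prime divisor $\cZ$ with $\Delta\subseteq\cZ\subseteq\cB_{j_2}$. Let $x$ be general. By Lemma \ref{diff}, a nonzero section in $V_{k\tau'}(x)$ vanishes along each component $F$ of $\cZ_x$ to order at least
$$k\tau'-j_2+1\geq k(\tau'-\beta_n(d))>kw.$$
So $L-wF$ is pseudo-effective.

The divisors $\cZ_x$ sweep out a dense subset of $X$, because $x\in\cZ_x$. Restrict $\cZ$ to a general curve in $U$, and choose a component which dominates $X$. Let $X'$ be a smooth projective model of this component on which both projections are morphisms. The Stein factorization of the first projection is the required fibration.
\end{proof}

\begin{cor}\label{weak}
Let $(Y,A)$ be a quasi-polarized manifold of dimension $r\geq 1$ with $K_Y+(r-1)A$ pseudo-effective. Then
$$q(Y)\leq r+r^2\,(2g(A)-2).$$
\end{cor}

\begin{proof}
For $r=1$ we have $g(A)=q(Y)\geq 1$, and the claim is clear. Let $r\geq 2$ and $a=A^r$. If $A-wF$ is pseudo-effective for a divisor $F$ as in Proposition \ref{hyp}, then $w\leq w\,(A^{r-1}\cdot F)\leq a$. Therefore $\tau(A)\leq a+\beta_r(a)\leq ra$. Now \eqref{ia} with $t=r-1$ gives $ra\,(2g(A)-2)\geq a\,(q(Y)/r-1)$.
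\end{proof}

\section{Fujita's inequality in large degree}\label{large}

In this section we prove Theorem \ref{main}. Let $(X,L)$ be a polarized manifold of dimension $n\geq 2$, and write $d=L^n$, $g=g(L)$ and $q=q(X)$. We begin with two lemmas.

\begin{lem}\label{arith}
If $d\geq 8n^3$, then $\ \dfrac{d}{2n}-\beta_n(d)\geq 2n(n-1)+3$.
\end{lem}

\begin{proof}
The function $\beta_n(d)/d$ decreases with $d$. So it suffices to treat $d=8n^3$, where the claim reads $\beta_n(8n^3)\leq 2n^2+2n-3$. For $n=2$ this says $8\leq 9$. For $n\geq 3$ we use $(2n)^{3/2}\leq n^2+2n$ and $(2n)^{3/4}\leq n+1$, which both follow from the inequality of arithmetic and geometric means. They give
$$\beta_n(8n^3)\leq (n^2+2n)+2n+(n-3)(n+1)=2n^2+2n-3.$$
\end{proof}

\begin{lem}\label{fib}
Assume that $K_X+(n-1)L$ is nef, and let $f:X\to C$ be a fibration onto a curve of genus $b\geq 1$. Then $N=K_{X/C}+(n-1)L$ is nef, and
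$$2g-2\geq 2b-2+N\cdot L^{n-1}>2b-2.$$
\end{lem}

\begin{proof}
Let $G$ be a fiber of $f$. For small rational $\eta>0$ the divisor $H=(n-1)L-\eta G$ is ample, and $K_X+H$ is $f$-nef. The proof of Lemma \ref{rel} only uses the $f$-ampleness of $K_X+D$, so it applies to $H$. Thus $N-\eta G$ is nef. It follows that $N$ is nef and that $N\cdot L^{n-1}>0$. Finally, $2g-2=(2b-2)\,G\cdot L^{n-1}+N\cdot L^{n-1}$, and $G\cdot L^{n-1}\geq 1$.
\end{proof}

The following proposition is the main case of the theorem.

\begin{prop}\label{core}
Assume that $d\geq 8n^3$, that $K_X+(n-1)L$ is nef, and that $K_X+(n-2)L$ is pseudo-effective. Then $g>q$.
\end{prop}

\begin{proof}
Suppose first that $\tau(L)\leq d/(2n)$. We have $(K_X+(n-2)L)\cdot L^{n-1}=2g-2-d\geq 0$, so \eqref{ia} with $t=n-2$ gives
$$2g-2-d\geq 2q-2n.$$
As $d\geq 2n$, we get $g>q$.

Suppose now that $\tau(L)>d/(2n)$. By Lemma \ref{arith}, Proposition \ref{hyp} applies with
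$$w=2n(n-1)+1.$$
Let $F'\subset X'$ be a very general fiber, with image $F\subset X$, and put
$$L'=e^*L|_{F'},\qquad \gamma=(K_X+(n-1)L)\cdot L^{n-2}\cdot F.$$
Then $(F',L')$ is a quasi-polarized manifold of dimension $n-1$.

\vspace{1.5mm}
\noindent{\it Step 1: The irregularity of $F'$.}
A pseudo-effective class on $X'$ restricts to a pseudo-effective class on a very general fiber. So $e^*(K_X+(n-2)L)|_{F'}$ is pseudo-effective, and
$$\gamma\geq L^{n-1}\cdot F\geq 1.$$
Since $K_{F'}=K_{X'}|_{F'}$ and $K_{X'}-e^*K_X$ is effective, $K_{F'}+(n-2)L'$ is pseudo-effective as well.

Next, $L^{n-1}\cdot F\leq d/w\leq d$. So the Hodge index theorem gives
$$F^2\cdot L^{n-2}\leq\frac{(L^{n-1}\cdot F)^2}{d}\leq L^{n-1}\cdot F.$$
On the normalization of $F$, the canonical divisor is the pull-back of $K_X+F$ minus the conductor, which is effective. Hence
$$2g(L')-2\leq(K_X+F+(n-2)L)\cdot L^{n-2}\cdot F\leq\gamma.$$
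By Corollary \ref{weak}, we get $q(F')\leq(n-1)+(n-1)^2\gamma\leq n(n-1)\gamma$. In particular,
\begin{equation}\label{wg}
w\gamma>2q(F').
\end{equation}

\noindent{\it Step 2: The irregularity of $X$.}
Let $A'$ be the image of $\Alb(F')\to\Alb(X)$. Abelian subvarieties do not deform, so $A'$ is the same for all general fibers. Clearly $\dim A'\leq q(F')$.

If $A'=\Alb(X)$, then $q\leq q(F')$. Since $K_X+(n-1)L$ is nef and $L-wF$ is pseudo-effective, \eqref{wg} gives
$$2g-2=(K_X+(n-1)L)\cdot L^{n-1}\geq w\gamma>2q.$$

Otherwise the map $X\to\Alb(X)/A'$ is not constant. Its composition with $e$ contracts the general fiber of $X'$, so its image is a curve. Let $f:X\to C$ be its Stein factorization, and let $b$ be the genus of $C$. The image of $C$ generates $\Alb(X)/A'$. Hence $b\geq 1$ and $q\leq b+q(F')$. The divisor $N$ of Lemma \ref{fib} is nef, and $N\cdot L^{n-2}\cdot F=\gamma$ because $f$ contracts $F$. Therefore
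$$2g-2\geq 2b-2+N\cdot L^{n-1}\geq 2b-2+w\gamma>2b-2+2q(F')\geq 2q-2.$$
In both cases $g>q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A scroll over a curve has $g=q$. If $(X,L)$ is not a scroll over a curve, then $K_X+(n-1)L$ is nef by Theorem \ref{adj}$(a)$. So it suffices to show that $g>q$ whenever $d\geq 8n^3$ and $K_X+(n-1)L$ is nef. By Proposition \ref{core}, only the three cases of Theorem \ref{adj}$(b)$ remain.

Nefness gives $g\geq 1$, which settles the case $q=0$. Case (ii) with $q\geq 1$ follows from Lemma \ref{fib}. This completes the proof for $n=2$.

In case (iii), let $\phi:X=\bP(\cE)\to S$, with $\cE$ an ample bundle of rank $n-1\geq 2$ on a surface $S$. Put $A=c_1(\cE)$, an ample class. Then $K_X+(n-1)L=\phi^*(K_S+A)$, so $K_S+A$ is nef. We also have $q=q(S)$, and $g=g(A)$ because $\phi_*L^{n-1}=A$. Finally $A^2=d+c_2(\cE)\geq d\geq 64$, as $c_2(\cE)>0$ for an ample bundle of rank at least two. The case $n=2$ now gives $g(A)>q(S)$.
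\end{proof}

\section{Fujita's inequality for surfaces}\label{surf}

In this final section we prove Theorem \ref{main2}. We reduce to degree two by blowing up, and then use the fact that in degree two the Seshadri constant cannot lie strictly between $1$ and $4/3$. Both steps are standard applications of Lemma \ref{xu}, in the manner of \cite{EL}.

\begin{lem}\label{gap}
Let $(X,L)$ be a quasi-polarized surface.

\noindent $(a)$ One has $\eps(L)\geq 1$.

\noindent $(b)$ If $L^2=2$ and $\eps(L)<4/3$, then $X$ has a fibration onto a curve whose fibers $F$ satisfy $L\cdot F=1$.
\end{lem}

\begin{proof}
Let $C$ be an irreducible curve with multiplicity $m\geq 1$ at a very general point. Then $L\cdot C\geq 1$, because $L$ is big. If $m\geq 2$, the Hodge index theorem and Lemma \ref{xu} give
\begin{equation}\label{hi}
(L\cdot C)^2\geq L^2\,(m^2-m+1).
\end{equation}
The right-hand side exceeds $(m-1)^2$. So $L\cdot C\geq m$ in all cases, which proves $(a)$.

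In the situation of $(b)$, we can choose $C$ with $3L\cdot C\leq 4m-1$. If $m\geq 2$, then \eqref{hi} yields $18(m^2-m+1)\leq(4m-1)^2$, that is, $2m^2-10m+17\leq 0$. This has no real solution. So $m=1$ and $L\cdot C=1$. As $C$ moves, we have $C^2\geq 0$, while the Hodge index theorem gives $2C^2\leq 1$. Hence $C^2=0$. The general deformations of $C$ are then pairwise disjoint irreducible curves, so they are the general fibers of a fibration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $L^2\geq 3$, and blow up a very general point. By Lemma \ref{gap}$(a)$ the divisor $\pi^*L-E$ is nef, and its degree is $L^2-1$. The sectional genus and the irregularity do not change. So we may assume that $L^2=2$. With $g=g(L)$ and $q=q(X)$, we then have $K_X\cdot L=2g-4$.

If $\eps(L)\geq 4/3$, we apply \eqref{ib} with $n=d=2$ and $t=4/3$. It gives
$$2g-4\geq 2q-\frac92.$$
Since $g$ and $q$ are integers, $g\geq q$.

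Otherwise, Lemma \ref{gap}$(b)$ provides a fibration $f:X\to C$ with $L\cdot F=1$. Let $b$ be the genus of $C$ and $h$ the genus of a general fiber $F$, so that $q\leq b+h$.

If $h=0$, then $\chi(\cO_X)=1-q$. By Kawamata-Viehweg vanishing and Riemann-Roch,
$$0\leq h^0(X,K_X+L)=\chi(\cO_X)+g-1=g-q.$$

If $h\geq 1$, let $N$ be the pull-back to $X$ of the relative canonical divisor of the relatively minimal model of $f$. Then $K_{X/C}-N$ is effective and $N\cdot F=2h-2$. The divisor $N$ is nef, by Arakelov's theorem for $h\geq 2$ (see \cite{Be}) and by Kodaira's canonical bundle formula for $h=1$. The class $L-F$ is pseudo-effective, because $(L-F)^2=0$ and $(L-F)\cdot L>0$. Hence
$$K_{X/C}\cdot L\geq N\cdot L\geq N\cdot F=2h-2.$$
It follows that $2g-4=K_X\cdot L\geq(2b-2)+(2h-2)$. So $g\geq b+h\geq q$.
\end{proof}

\begin{rem}\label{one}
For a surface with $L^2=1$, Conjecture \ref{conj} asks for $K_X\cdot L\geq 2q-3$. Here $\eps(L)=1$, so the coefficient of $q$ in \eqref{ib} is only $3/2$. This is why our argument does not reach degree one.
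\end{rem}

\end{document}
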